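\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the universal skein theory]{A short proof of the universal skein theory for finite depth subfactor planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the relations of Kodiyalam and Tupurani present a subfactor planar algebra of finite depth. We also show that, when the depth is at most $k$, there is a finite presentation on a single $(k+1)$-box.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Kodiyalam and Tupurani \cite{KdyTpr2011}. That theorem presents a subfactor planar algebra $P$ of depth at most $k$ by taking a basis of $P_k$ as generators and imposing finitely many relations, which follow six fixed `templates'. We keep exactly their generators and relations.

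Let $Q$ be the planar algebra so presented, and let $A \subseteq Q_k$ be the span of the generators. The proof runs as follows. Line up the boxes of a labelled $k$-tangle in one row. Up to loops, the tangle is then the partial closure of a word in Jones projections and shifted generators. The shift relations remove the shifts, and closing the extra strands one at a time gives an element of $A$. So $Q_k = A$, and $Q \to P$ is bijective in colour $k$. One formula carries bijectivity to the higher colours, and the lower colours are retracts of colour $k$.

The proof in \cite{KdyTpr2011} finds a normal form in every colour. It derives twelve families of pictorial consequences of the templates, feeds them into the theorem of \cite{KdySnd2004} on generating tangles, and ends with a decomposition of $P_n$ as a relative tensor product. The closest later work concerns the jellyfish algorithm of \cite{Bgl2010} and \cite{BglMrrPtrSny2012}, which applies to every finite depth subfactor planar algebra by \cite{BglPnn2014} and \cite[Section 2.2]{MrrPnn2014}. The last of these uses generators in all colours up to $k$, with relations for capping and absorbing them. It floats the boxes to the outer region, and then analyses the resulting `trains' through a lemma on polygons with diagonals. The outcome is a spanning theorem. To deduce the present theorem from it, one must still derive its relations from the templates and prove injectivity in the higher colours.

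Our proof uses no normal forms, generating tangles, tensor products or trains. The saving has two sources. We work with the \emph{algebras} generated by $A$ and the Jones projections, so that stability under the shift need only be checked on generators. And we reduce tangles of colour $k$ alone, so that no family of subspaces has to be proved a planar subalgebra. The individual tools are known, and what is offered here is the observation that they suffice. Proposition \ref{expand} is an expansion in a Pimsner--Popa basis \cite{PmsPpa1986}, a relative of which occurs in \cite[Section 2]{KdyTpr2011}. Lemma \ref{tower} is the word reduction of Jones \cite{Jns1983}, used in this form in \cite[Section 2.2]{BglPnn2014}. Lemma \ref{row} is a one-row version of Liu's standard multiplication form \cite[Proposition 2.12]{Liu2015}, and is analogous to Alexander's theorem that every link is a closed braid.

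Section 2 fixes notation and reduces the problem to colour $k$. Section 3, in which finite depth plays no part, treats that colour. Section 4 states the relations and proves the theorem. Section 5 is a supplement, which lowers the colour needed for a single generator from $2k$ in \cite{KdyTpr2011} and $\min\{k+4,2k\}$ in \cite{KdyTpr2010} to $k+1$.

\section{Planar algebras}

Our conventions are those of \cite{KdyTpr2011}; see \cite{Jns1999} for the definitions. The colours are $0_+, 0_-, 1, 2, \cdots$, and $0$ means $0_+$. An $n$-box is drawn with $n$ points on top, $n$ points at the bottom, and its $*$-region, which is white, on the left. A planar algebra $Q$ has \emph{modulus} $\delta$ if a contractible loop of either shading contributes a factor $\delta$. In this section and the next, all planar algebras have the same modulus $\delta \neq 0$. Throughout, $k$ is a positive integer, and a product of subspaces means the span of the products.

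Each $Q_n$ is a unital algebra under vertical stacking. Let $\eps_{n+1} : Q_{n+1} \to Q_n$ be the (unnormalised) conditional expectation, which closes the last strand on the right. Adding a strand on the right is an algebra map $Q_n \to Q_{n+1}$ with left inverse $\delta^{-1}\eps_{n+1}$, and we regard it as an inclusion. Then $\eps_{n+1}$ is a $Q_n$-$Q_n$-bimodule map. For $n \geq 2$, the (unnormalised) Jones projection $E_n \in Q_n$ has a cup and a cap in positions $n-1,n$ and vertical strands elsewhere. The \emph{shift} $\sigma : Q_n \to Q_{n+2}$ adds two strands on the left. It is a unital algebra map, it commutes with the inclusions, and $\sigma(E_n) = E_{n+2}$. In each of the following standard identities the two sides are isotopic pictures:
\begin{align}
\eps_{n+1}(xE_{n+1}x') &= xx' && (x,x' \in Q_n), \label{markov}\\
E_{n+1}xE_{n+1} &= \eps_n(x)E_{n+1} && (x \in Q_n), \label{exe}\\
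E_{n+1}\,\eps_{n+1}(E_{n+1}y) &= E_{n+1}y && (y \in Q_{n+1}), \label{pull}\\
E_nE_{n+1}E_n &= E_n. \label{tl}
\end{align}

A \emph{Temperley--Lieb element} of $Q_n$ is the value of an $n$-tangle without internal boxes. The only result that we quote is the classical one that every such element lies in the unital algebra generated by $E_2, \cdots, E_n$; see \cite{Kff1990}.

The following formula expresses an element through elements of the next lower colour.

\begin{proposition}\label{expand}
Suppose that $1_{k+1} = \sum_i a_iE_{k+1}b_i$ with $a_i,b_i \in Q_k$. Then, for $n \geq k$ and $y \in Q_{n+1}$,
\begin{equation}\label{basis}
y = \sum_i a_i\,E_{k+1}\cdots E_{n+1}\;\eps_{n+1}(E_{n+1}\cdots E_{k+1}\,b_i\,y).
\end{equation}
In particular, $Q_{n+1} = Q_kE_{k+1}\cdots E_{n+1}Q_n$.
\end{proposition}

\begin{proof}
By \eqref{pull}, the $i$-th summand is $a_iE_{k+1}\cdots E_nE_{n+1}E_n\cdots E_{k+1}b_iy$. Applying \eqref{tl} $n-k$ times turns this into $a_iE_{k+1}b_iy$. Now sum over $i$.
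\end{proof}

\begin{corollary}\label{onecolour}
Suppose that $1_{k+1} \in Q_kE_{k+1}Q_k$. A planar algebra morphism $\pi : Q \to P$ that is bijective in colour $k$ is an isomorphism.
\end{corollary}

\begin{proof}
Let $n \geq k$ and let $\pi_n$ be bijective. If $y \in \ker \pi_{n+1}$, then every factor $\eps_{n+1}(\cdots)$ in \eqref{basis} lies in $\ker \pi_n = 0$, and so $y=0$. Applying $\pi$ to the hypothesis gives $1_{k+1} \in P_kE_{k+1}P_k$. Hence $P_{n+1} = P_kE_{k+1}\cdots E_{n+1}P_n$, which lies in the image of $\pi$. By induction, $\pi_n$ is bijective for all $n \geq k$.

For a colour $n<k$, let $\iota$ add a strand and let $\eps$ close it. Both operations are performed on the right, except when $n = 0_-$, where they are performed on the left (and $n+1$ means $1$). They commute with $\pi$, and $\eps\iota = \delta\cdot\mathrm{id}$. So if $\pi_{n+1}$ is bijective, then $\delta^{-1}\eps\,\pi_{n+1}^{-1}\,\iota$ is inverse to $\pi_n$. Downward induction finishes the proof.
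\end{proof}

\section{Words and closures}

Fix a planar algebra $Q$ and a subalgebra $A \subseteq Q_k$ such that
\begin{equation}\label{hyp}
1_k, E_2, \cdots, E_k \in A \qquad\text{and}\qquad \eps_k(A) \subseteq A.
\end{equation}
For $n \geq k$, let $A_n$ be the subalgebra of $Q_n$ generated by $A$ and $E_{k+1}, \cdots, E_n$. Thus $A_k = A$, and $A_n$ contains the Temperley--Lieb elements of $Q_n$. We first see what closing a strand does to these algebras.

\begin{lemma}\label{tower}
For all $n \geq k$, $\eps_{n+1}(A_{n+1}) \subseteq A_n$.
\end{lemma}

\begin{proof}
We have $\eps_n(A_n) \subseteq A_n$, by \eqref{hyp} if $n=k$ and by induction otherwise. So \eqref{exe} gives $E_{n+1}A_nE_{n+1} \subseteq A_nE_{n+1}$. Hence $A_n + A_nE_{n+1}A_n$ is closed under multiplication, and therefore equals $A_{n+1}$. The map $\eps_{n+1}$ multiplies the first summand by $\delta$ and, by \eqref{markov}, takes the second into $A_n$.
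\end{proof}

Next we write an arbitrary labelled tangle, with some cups and caps beside it, as a word.

\begin{lemma}\label{row}
Let $x \in Q_k$ be the value of a $k$-tangle $T$ whose internal boxes all have colour $k$ and are labelled $x_1, \cdots, x_m$. Then there are an integer $N = k+2r$ with $r \geq 0$, Temperley--Lieb elements $s,t \in Q_N$ and integers $0 \leq j_i \leq r$ such that
\begin{equation}\label{word}
x\,E_{k+2}E_{k+4}\cdots E_{k+2r} = s\;\sigma^{j_1}(x_1)\cdots\sigma^{j_m}(x_m)\;t.
\end{equation}
\end{lemma}

\begin{proof}
If $m=0$, take $r=0$, $s=x$ and $t=1$. Otherwise shrink, slide and turn the internal boxes, dragging the strings along, until they stand side by side on a horizontal line, each with its $*$ on the left. Make the strings transverse to this line and flatten the boxes. A thin horizontal strip then contains all the boxes and, apart from them, only vertical segments of string; see Figure \ref{fig:row}.

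\begin{figure}[!htb]
\begin{center}
\begin{tikzpicture}[scale=.7]
\draw (0,1) rectangle (7,1.7);
\node at (3.5,1.35) {\small strings only};
\draw (0,-1) rectangle (7,-1.7);
\node at (3.5,-1.35) {\small strings only};
\foreach \x in {.5,2,3.5,5,6.5} {\draw[very thick] (\x,-1)--(\x,1);}
\draw[fill=white] (1.4,-.35) rectangle (2.6,.35);
\node at (2,0) {$x_1$};
\node at (1.15,.15) {$*$};
\draw[fill=white] (4.4,-.35) rectangle (5.6,.35);
\node at (5,0) {$x_2$};
\node at (4.15,.15) {$*$};
\draw[very thick] (1.5,1.7)--(1.5,2.5);
\node at (1.15,2.1) {\small $k$};
\draw[very thick] (1.5,-1.7)--(1.5,-2.5);
\node at (1.15,-2.1) {\small $k$};
\foreach \x in {4,6} {\draw (\x,2.5) arc (180:360:.3); \draw (\x,-2.5) arc (180:0:.3);}
\node at (5.3,2.35) {$\cdots$};
\node at (5.3,-2.35) {$\cdots$};
\draw[dashed] (-.4,.7)--(8.2,.7);
\draw[dashed] (-.4,-.7)--(8.2,-.7);
\node at (7.8,1.6) {$s$};
\node at (7.8,0) {$w$};
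\node at (7.8,-1.6) {$t$};
\end{tikzpicture}
\end{center}
\caption{The product $swt$ for $m=2$ (thick lines are cables)}
\label{fig:row}
\end{figure}

The two edges of the strip meet the strings in the same number $N \geq k$ of points. The part of $T$ above the strip pairs off $k+N$ points, so $N = k+2r$ for some $r \geq 0$. The left end of the strip is white, and so is the region just to the left of each box. Hence an even number $2j_i$ of the $N$ points lie to the left of the $i$-th box, and $2j_i + k \leq N$. The strip therefore represents $w = \sigma^{j_1}(x_1)\cdots\sigma^{j_m}(x_m) \in Q_N$.

Now attach $r$ small adjacent cups at the right end of the top edge of $T$, and $r$ caps at the right end of its bottom edge. The new picture represents the left side of \eqref{word}. Its parts above and below the strip are $N$-tangles without internal boxes. If $s$ and $t$ are their values, the picture also represents $swt$.
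\end{proof}

\begin{proposition}\label{span}
If $A$ generates $Q$ as a planar algebra and $\sigma(A) \subseteq A_{k+2}$, then $Q_k = A$.
\end{proposition}

\begin{proof}
Since $\sigma$ is an algebra map and $\sigma(E_i) = E_{i+2}$, we have $\sigma(A_n) \subseteq A_{n+2}$ for all $n \geq k$. Thus $\sigma^j(A) \subseteq A_{k+2j}$ for all $j \geq 0$. The space $Q_k$ is spanned by elements $x$ as in Lemma \ref{row} with all $x_i \in A$, and for these every factor on the right of \eqref{word} lies in $A_N$. Apply $\eps_N, \eps_{N-1}, \cdots, \eps_{k+1}$ in turn. The left side becomes $\delta^r x$, and the right side lands in $A$ by Lemma \ref{tower}.
\end{proof}

\section{The main theorem}

Let $P$ be a subfactor planar algebra. Then $P$ has a modulus $\delta>0$, each $P_n$ is a finite-dimensional $C^*$-algebra, $P_0 = {\mathbb C}$, and the $e_n = \delta^{-1}E_n$ are projections. Suppose that $P$ has depth at most $k$, which means that $P_{l+1} = P_lE_{l+1}P_l$ for some $1 \leq l \leq k$. Proposition \ref{expand}, applied first with $l$ in place of $k$ and then with $k$ itself, gives
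\begin{equation}\label{depth}
P_{k+1} = P_kE_{k+1}P_k \qquad\text{and}\qquad P_{k+2} = P_kE_{k+1}E_{k+2}P_kE_{k+1}P_k.
\end{equation}

Let $B$ be a basis of $P_k$, and let $L$ be the label set consisting of $B$ in colour $k$ and nothing else. The universal planar algebra $P(L)$ has the $L$-labelled tangles as a basis, and evaluating them gives a morphism $P(L) \to P$. For $R \subseteq P(L)$, we write $P(L,R)$ for the quotient by the planar ideal that $R$ generates.

The table below lists the templates of \cite{KdyTpr2011}. Its entries are labelled tangles of the stated colour, with $x,y,a,b,c \in B$. The last two right sides are the tangles called $T^{k+1}$ and $T^{k+2}$ there.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|l|l}
Template & Colour & Left side & Right side\\ \hline
Modulus (both ways) & $0_\pm$ & one loop & empty tangle\\
Jones projections & $k$ & $E_n$ \ $(2 \leq n \leq k)$ & $a$\\
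Multiplication & $k$ & $xy$ & $a$\\
Conditional expectation & $k$ & $\eps_k(x)$ & $a$\\
Depth & $k+1$ & $1_{k+1}$ & $aE_{k+1}b$\\
Shift & $k+2$ & $\sigma(x)$ & $aE_{k+1}E_{k+2}bE_{k+1}c$
\end{tabular}
\end{center}

For each template and each labelling of its left side, choose a linear combination of labellings of its right side that has the same value in $P$. This is possible because $\delta \neq 0$, $B$ spans $P_k$, and \eqref{depth} holds. The differences of the two sides form a finite subset of $P(L)$. Any subset obtained in this way is called a set of relations \emph{determined by the templates}.

\begin{theorem}[Kodiyalam--Tupurani]\label{main}
Suppose that $P$ is a subfactor planar algebra of depth at most $k$ and that $L$ consists of a basis $B$ of $P_k$. For every set $R$ of relations determined by the templates, evaluation induces an isomorphism $P(L,R) \cong P$.
\end{theorem}

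\begin{proof}
Put $Q = P(L,R)$. The relations hold in $P$, so evaluation induces a morphism $\pi : Q \to P$. By the modulus relations, $Q$ has modulus $\delta$. Let $A \subseteq Q_k$ be the span of the generators. Since $\pi$ takes these to the basis $B$, it maps $A$ bijectively onto $P_k$.

The multiplication relations give $AA \subseteq A$. The depth relation gives $1_{k+1} \in AE_{k+1}A$, and applying $\eps_{k+1}$ to this gives $\delta 1_k \in AA \subseteq A$. The Jones projection and conditional expectation relations supply the rest of \eqref{hyp}, and the shift relations give $\sigma(A) \subseteq A_{k+2}$. So $Q_k = A$ by Proposition \ref{span}. Thus $\pi$ is bijective in colour $k$, and it is an isomorphism by Corollary \ref{onecolour}.
\end{proof}

\begin{remark}
For $k \geq 2$ the depth relation may be omitted. The proof uses it only to get $1_{k+1} \in AE_{k+1}A$. Without it we still have $1_k = \eps_k(E_k) \in A$, and so $1_{k+2} = \sigma(1_k) \in AE_{k+1}E_{k+2}AE_{k+1}A$. Applying $\eps_{k+2}$ and then \eqref{exe} gives $\delta 1_{k+1} \in AE_{k+1}AE_{k+1}A \subseteq AE_{k+1}A$.
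\end{remark}

\section{On a single generator}

Every planar subalgebra contains the Jones projections. So to generate $P$ by one element, it is enough to find an element that generates the algebra $P_{k+1}$ together with $e_{k+1}$.

\begin{proposition}\label{single}
A subfactor planar algebra $P$ of depth at most $k$ is generated by one self-adjoint element of $P_{k+1}$.
\end{proposition}

\begin{proof}
Let $\phi : P_{k+1} \to M_d({\mathbb C})$ be the projection onto a simple summand, and put $p = \phi(e_{k+1})$. By \eqref{depth}, $p \neq 0$. We claim that $p=1$ forces $d=1$. For $j \geq 2$, \eqref{markov} and \eqref{exe} give $e_{j+1}e_je_{j+1} = \delta^{-2}e_{j+1}$. So if $\phi(e_{j+1}) = 1$, then the projection $\phi(e_j)$ is a non-zero scalar and hence is $1$. Thus $p=1$ implies $\phi(e_{j+1}) = 1$ for $1 \leq j \leq k$, and then $\phi(P_j) = \phi(P_{j-1})$ by \eqref{exe}. Therefore $M_d({\mathbb C}) = \phi(P_ke_{k+1}P_k) = \phi(P_0) = {\mathbb C}$, as claimed.

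If $d>1$, we may thus choose a unit vector $v_1 \in {\mathbb C}^d$ that is not an eigenvector of $p$. The component of $pv_1$ in $v_1^\perp$ is non-zero, so $v_1^\perp$ has an orthonormal basis $v_2, \cdots, v_d$ with $\langle pv_1,v_j\rangle \neq 0$ for all $j \geq 2$. Let $f_{ij}$ be the matrix units of this summand for the basis $v_1, \cdots, v_d$.

Do this in every summand, and let $z \in P_{k+1}$ be diagonal in these bases, with real diagonal entries that are distinct across all the summands. Every $f_{jj}$ is a polynomial in $z$. For $j \geq 2$, the elements $f_{jj}e_{k+1}f_{11}$ and $f_{11}e_{k+1}f_{jj}$ are non-zero multiples of $f_{j1}$ and $f_{1j}$. So the planar subalgebra generated by $z$ contains $P_{k+1}$. It then contains $\eps_{k+1}(P_{k+1}) = P_k$, and is all of $P$ by Theorem \ref{main}.
\end{proof}

The colour $k+1$ cannot in general be replaced by $k$, as the depth one example at the end of \cite{KdyTpr2010} shows. Finally, the usual change of generators, as in \cite[Section 5]{KdyTpr2011}, keeps the presentation finite.

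\begin{corollary}
For every $n \geq k+1$, and in particular for $n=2k$, a subfactor planar algebra $P$ of depth at most $k$ has a finite presentation on a single $n$-box.
\end{corollary}

\begin{proof}
Regard the generator $z$ of Proposition \ref{single} as an element of $P_n$. It still generates $P$, since closing the added strands recovers a non-zero multiple of the original. Let $L$ and $R$ be as in Theorem \ref{main}. Define $\psi : P(L) \to P(\{z\})$ by sending each $b \in B$ to an element with value $b$ in $P$, and choose $u \in P(L)$ with value $z$. The finitely many relations $R' = \psi(R) \cup \{z - \psi(u)\}$ hold in $P$. The map $P(L,R) \to P(\{z\},R')$ induced by $\psi$ is onto, as its image contains $z$. Its composite with evaluation is the isomorphism of Theorem \ref{main}. Hence evaluation $P(\{z\},R') \to P$ is an isomorphism too.
\end{proof}

\end{document}
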